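\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_+}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Failure of Carleson's theorem]{Failure of Carleson's theorem for Jacobi expansions\\ on cylinders and prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Carleson's theorem is false for some of the classical orthogonal polynomial expansions in three variables. On the solid cylinder and on the triangular prism, the expansion of a continuous function can diverge almost everywhere. This happens for all admissible Jacobi parameters, and even for every measure whose density is positive almost everywhere. The result follows from a geometric criterion for divergence on a general convex body, which also applies to a ball with two arbitrarily small opposite caps removed. Among the products of two or more balls and simplices with Jacobi weights, Carleson's theorem holds only for products of intervals. On all the others, the partial sums can grow almost like $(\log n)^{1/4}$.
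\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $K\subset \R^d$ be a convex body, that is, a compact convex set with nonempty interior. We call a finite positive Borel measure $\mu$ on $K$ \emph{admissible} if the density $w$ of its absolutely continuous part is positive a.e.\ in $K$. Let $\Pi_n$ be the space of polynomials of total degree at most $n$. The partial sums of the orthogonal polynomial expansion related to $\mu$ are given by the orthogonal projections
$$
S_n \colon L^2(\mu) \longrightarrow \Pi_n, \qquad n=0,1,2,\ldots
$$
The classical examples, see \cite{DuX}, are the unit ball and the standard simplex in $\R^r$, with the respective weights
$$
(1-|y|^2)^{\alpha} \qquad \text{and} \qquad (1-y_1-\ldots-y_r)^{\alpha_0}\, y_1^{\alpha_1}\cdots y_r^{\alpha_r},
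$$
all the type parameters being greater than $-1$. To these one adds products of such domains, with product weights. We refer to all these weights as \emph{Jacobi weights}. The basic pointwise question is that of Lusin: does $S_nf\to f$ a.e.\ for every $f\in L^2(\mu)$?

For Jacobi expansions in one variable the pointwise theory is well understood. Nowak, Sj\"ogren and Szarek \cite{NSS} proved that the Poisson maximal operator, the Riesz transforms and the square functions are Calder\'on-Zygmund operators for all admissible type parameters. The partial sums lie deeper, but the Carleson-Hunt theorem \cite{Ca,Hu} can be transplanted to them, and Lusin's question has a positive answer; see Gilbert \cite{Gi} and Badkov \cite{Ba}. In several variables the known results concern mainly summability methods. We refer to Xu \cite{Xu} and Dai and Xu \cite{DaX} for the ball and the simplex, and to Wade \cite{Wa} for the cylinder.

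For multiple trigonometric series, C. Fefferman showed that the sums over dilates of a fixed polygon converge a.e.\ \cite{F1}, whereas unrestricted rectangular sums may diverge \cite{F2}. Karagulyan \cite{K2} obtained divergence for triangles of varying shape and for discs with varying centers. The problem of spherical sums is open. Very recently, Zhang \cite{Zh} constructed Riemannian metrics on tori for which Lusin's question for Laplace eigenfunctions has a negative answer, and Chen, Fan, Lin and Liu \cite{CFLL} found such examples with continuous functions. As far as we know, no counterexample has been given for a classical system of orthogonal polynomials summed by total degree.

We prove that such counterexamples exist already in three variables, and that no choice of the weight avoids them. Let $K=K_1\times K_2$, where $K_1$ is a ball or a simplex of dimension at least $2$ and $K_2$ is any convex body. Then for every admissible $\mu$ there is a continuous $f$ such that $S_nf$ is unbounded at almost every point; see Corollary \ref{cor:ex}. The simplest cases are the solid cylinder and the triangular prism with Lebesgue measure. The same conclusion holds for the truncated balls $\{|x|\le 1,\ |x_d|\le h\}$, with $d\ge 3$ and any $0<h<1$. These are instances of Theorem \ref{thm:main}, which gives a sufficient condition for divergence in terms of the ellipses inscribed in $K$.

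Two further results concern Jacobi weights. Corollary \ref{cor:dich} settles Lusin's question for all products of two or more balls and simplices: the answer is positive exactly when every factor is an interval. In the remaining cases Theorem \ref{thm:rate} shows that a power of the logarithm is lost, so that no sequence which is $o(\sqrt{\log n})$ is a Weyl multiplier. We do not determine the exact power. Nor do we decide the cases of a single ball or simplex, or of planar domains, where our condition is never satisfied.

The method can be outlined as follows. Near a point $x$, a wave of high frequency $\xi$ behaves like an orthogonal polynomial of degree $N_x(\xi)$, for a certain norm $N_x$. At the center of the cylinder, $N_x(\xi)=(\xi_1^2+\xi_2^2)^{1/2}+|\xi_3|$. On the plane $\xi_1+\xi_3=H$, and for $\xi_3 \ge 0$, this norm equals
$$
H+(\xi_1^2+\xi_2^2)^{1/2}-\xi_1 .
$$
The level curves of this function are confocal parabolas, which move arbitrarily far apart. So for large $H$ every prescribed level is almost attained on a huge disc. This leaves enough room to place the terms of a martingale in any order with respect to degree.

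The order we use is the one by which Nikishin and Ul'yanov \cite{NU} rearranged the Haar system, and the idea of realizing it by modulated functions is due to Karagulyan \cite{K1,K2}. The new point is that this can be done within the dilates of one convex set, provided that the set has a conical singularity. The passage to frozen frequencies is in the spirit of Kenig, Stanton and Tomas \cite{KST}. A local description of $\Pi_n$ by Paley-Wiener spaces was recently given by Huang \cite{Hua} for centrally symmetric bodies, under regularity assumptions on the measure. We need only a weaker statement, Proposition \ref{prop:loc}, but for all convex bodies and all admissible measures. Its proof uses a dimension count similar to that of Landau \cite{La}.

Here is the plan. Section \ref{sec:ell} introduces the norms $N_x$ and computes them in examples. In Section \ref{sec:prep} we find how $S_n$ acts on rapidly oscillating functions. Section \ref{sec:max} contains the construction of bounded functions with large partial sums. The main theorem and its corollaries are proved in Section \ref{sec:div}, and the rate of divergence is the subject of Section \ref{sec:rate}.

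Functions are complex-valued. We normalize $\mu$ to be a probability measure, and $\|\cdot\|$ is the norm of $L^2(\mu)$. We fix a Borel set $Z\subset K$ of Lebesgue measure zero which carries the singular part of $\mu$, contains $\partial K$, and off which $0<w<\infty$. For real $t\ge 0$, the symbols $\Pi_t$ and $S_t$ refer to the integer part of $t$. Lebesgue measure is denoted by $|E|$, and $e_\xi(x)=e^{i\langle \xi,x\rangle}$. The relation $X\lesssim Y$ means $X\le CY$, where $C$ does not depend on the large parameters of the argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inscribed ellipses} \label{sec:ell}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x\in \inte K$, let $U_x$ be the set of those $v\in\R^d$ for which there exists $a\in \R^d$ such that the possibly degenerate ellipse
\begin{equation} \label{ell}
\gamma(\theta)=x+a(\cos\theta-1)+v\sin\theta, \qquad \theta\in\R,
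\end{equation}
is contained in $K$. Then $U_x$ is a convex body, symmetric about $0$. Its support function
$$
N_x(\xi)=\max_{v\in U_x}\,\langle \xi,v\rangle
$$
is a norm, and $N_x(\xi)\le |\xi| \operatorname{diam}K$. Such ellipses were used by Sarantopoulos \cite{Sa} to prove Bernstein inequalities, and $U_x$ is the unit ball of the Baran metric of $K$.

We need one result from pluripotential theory. Burns, Levenberg, Ma`u and R\'ev\'esz \cite{BLMR}, extending work of Bedford and Taylor \cite{BT}, proved that the complex equilibrium measure of any convex body $K$ is $d!\,|U_x^{\circ}|\,dx$, where $U_x^\circ=\{N_x\le 1\}$ is the polar of $U_x$. Since that measure has total mass $(2\pi)^d$,
\begin{equation} \label{vol}
\int_{\inte K} \big|\{\xi : N_x(\xi)<t\}\big|\,dx=\frac{(2\pi t)^d}{d!}, \qquad t>0.
\end{equation}
For products of balls and simplices, \eqref{vol} can also be computed directly from \eqref{Nclass} below.

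Let $\A$ be the cone of real affine functions that are strictly positive on $K$, and write $\ell'$ for the linear part of $\ell$. Define
$$
\|v\|_x^2=\sup \sum_i \frac{\ell_i'(v)^2}{\ell_i(x)},
$$
the supremum being over all finite families $\ell_i\in\A$ with $\sum_i \ell_i=1$. If $K$ contains the ball of radius $r$ about $x$, then
\begin{equation} \label{harn}
|\ell'(v)|\le \ell(x)\,|v|/r, \qquad \ell\in\A,
\end{equation}
so the supremum is finite. The next lemma is an infinitesimal counterpart of Ma`u's description \cite{Ma} of the extremal function by supporting simplices.

\begin{lem} \label{lem:dual}
One has $U_x=\{v : \|v\|_x\le 1\}$. Moreover, $N_x(\xi)$ is continuous in $(x,\xi)\in \inte K\times \R^d$.
\end{lem}

\begin{proof}
Fix $x$ and $v$, and put $q(\ell)=\ell'(v)^2/\ell(x)$. With $b=x-2a$, the minimum of $\ell\in\A$ on the curve \eqref{ell} is
$$
\frac{\ell(x)+\ell(b)}{2}-\bigg[\Big(\frac{\ell(x)-\ell(b)}2\Big)^2+\ell'(v)^2\bigg]^{1/2}.
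$$
Thus the curve lies in $K$ if and only if
\begin{equation} \label{bcond}
\ell(b)\ge q(\ell), \qquad \ell\in\A.
\end{equation}
Summing \eqref{bcond} over a family with sum $1$, we see that $v\in U_x$ implies $\|v\|_x\le 1$.

Conversely, assume that $\|v\|_x\le 1$. Let $\bar q(\ell)$ be the supremum of $\sum_i q(\ell_i)$ over all finite decompositions $\ell=\sum_i\ell_i$ in $\A$. This function is finite by \eqref{harn}, positively homogeneous and superadditive, hence concave on the open cone $\A$. A supergradient at the point $1$ is a linear functional $\beta$ on the space of affine functions such that $\beta\ge\bar q\ge q$ on $\A$ and $\beta(1)=\bar q(1)=\|v\|_x^2$. The functional $\ell\mapsto \beta(\ell)+(1-\|v\|_x^2)\ell(x)$ takes $1$ to $1$, so it is the evaluation at some $b\in\R^d$. This $b$ satisfies \eqref{bcond}.

Finally, \eqref{harn} shows that $\ell(y)/\ell(x)\to 1$ as $y\to x$, uniformly in $\ell\in\A$. The continuity follows.
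\end{proof}

\begin{pro} \label{prop:U}
Let $x\in\inte K$.
\begin{itemize}
\item[(i)] If $K=K_1\times K_2$ and $x=(x_1,x_2)$, then $U_x=U_{x_1}\times U_{x_2}$.
\item[(ii)] If $K=-K$, then $U_x=\{v : x\cos\theta+v\sin\theta\in K \text{ for all }\theta\}$.
\item[(iii)] If $K$ is strictly convex, then so is $U_x$.
\item[(iv)] If $K$ is a polytope with no two facets parallel and $d\ge2$, then $U_x$ is not a polytope.
\end{itemize}
\end{pro}

\begin{proof}
Item (i) is immediate from the definition.

In (ii), one inclusion is obtained by taking $a=x$. For the other, let the curve \eqref{ell} lie in $K$, and let $u$ be a linear functional with $|u|\le1$ on $K$. Then $|u(x)-u(a)|+(u(a)^2+u(v)^2)^{1/2}\le 1$, and so $u(x)^2+u(v)^2\le1$. Since $u$ is arbitrary, (ii) follows.

To prove (iii), take distinct $v_0,v_1\in U_x$, with corresponding vectors $a_0,a_1$ and curves $\gamma_0,\gamma_1$. The difference
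$$
\gamma_0(\theta)-\gamma_1(\theta)=2\sin\frac\theta2\,\Big[(v_0-v_1)\cos\frac\theta2-(a_0-a_1)\sin\frac\theta2\Big]
$$
has at most one zero $\theta_0$ in $(0,2\pi)$. Hence $\gamma=(\gamma_0+\gamma_1)/2$ lies in $\inte K$, except possibly at $\theta_0$. If $\theta_0$ exists, replace $\gamma$ by $\gamma+\varepsilon(1-\cos\theta)(x-\gamma(\theta_0))$ with a small $\varepsilon>0$. For $\theta$ near $\theta_0$ the new point is a proper convex combination of $\gamma(\theta)$ and the interior point $x+\gamma(\theta)-\gamma(\theta_0)$. So the whole new curve lies in $\inte K$. It has the form \eqref{ell} with $v=(v_0+v_1)/2$, and this vector is therefore interior to $U_x$.

As for (iv), write $K=\bigcap_j\{\varphi_j\ge0\}$, with one affine function $\varphi_j$ for each facet. Every $\ell\in\A$ is a nonnegative combination of the $\varphi_j$, and $q$ is subadditive by the Cauchy-Schwarz inequality. Since also the $\varphi_j$ are limits of elements of $\A$, we get
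\begin{equation} \label{poly}
\|v\|_x^2=\max_{c}\sum_j c_j\,\frac{\varphi_j'(v)^2}{\varphi_j(x)},
\end{equation}
where $c$ runs over the vertices of the polytope $\{c : c_j\ge0,\ \sum_j c_j\varphi_j=1\}$. At least two coordinates of each $c$ are nonzero. In the absence of parallel facets, each of the quadratic forms in \eqref{poly} thus has rank at least $2$. If $U_x$ were a polytope, one of these forms would equal $1$ on a relatively open part of a hyperplane, and would have rank $1$.
\end{proof}

Let now $T\subset\R^r$ be the unit ball or the standard simplex, and set accordingly
$$
G(y)=I-yy^{t} \qquad\text{or}\qquad G(y)=\operatorname{diag}(y_1,\ldots,y_r)-yy^{t}.
$$
Put $|\eta|_y=\langle G(y)\eta,\eta\rangle^{1/2}$. For the simplex,
\begin{equation} \label{fisher}
\langle G(y)^{-1}u,u\rangle=\sum_{i=0}^r \frac{u_i^2}{y_i}, \qquad y_0=1-\sum_{i=1}^r y_i,\quad u_0=-\sum_{i=1}^r u_i.
\end{equation}
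By item (ii) for the ball and by \eqref{poly} for the simplex, $U_y$ is the ellipsoid $\{u : \langle G(y)^{-1}u,u\rangle\le1\}$. Consequently, if $K=K_1\times\ldots\times K_J$ is a product of balls and simplices, then
\begin{equation} \label{Nclass}
N_x(\xi)=\sum_{i=1}^J|\xi_i|_{x_i}, \qquad x=(x_1,\ldots,x_J),\quad \xi=(\xi_1,\ldots,\xi_J).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory results} \label{sec:prep}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following proposition says that, to first order, $S_n$ keeps the frequencies with $N_x(\xi)<n$ and removes those with $N_x(\xi)>n$.

\begin{pro} \label{prop:loc}
Let $\mu$ be admissible, $t>0$ and $\chi\in L^2(\mu)$.
\begin{itemize}
\item[(a)] If $\xi\in\R^d$ and $\chi$ vanishes outside $\{x\in\inte K : N_x(\xi)<t\}$, then
$$
\lim_{\lambda\to\infty}\|S_{\lambda t}(\chi e_{\lambda\xi})-\chi e_{\lambda\xi}\|=0.
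$$
\item[(b)] Let $E\subset K\setminus Z$ and $\Xi\subset\R^d$ be bounded Borel sets such that $N_x(\xi)>t$ on $E\times\Xi$. If $\chi$ vanishes outside $E$, then
$$
\lim_{\lambda\to\infty}\int_\Xi\|S_{\lambda t}(\chi e_{\lambda\xi})\|^2\,d\xi=0.
$$
\end{itemize}
\end{pro}

The proof requires an estimate for a single ball or simplex $T\subset\R^r$, which will be used again in Section \ref{sec:rate}. Consider the Jacobi operator with vanishing type parameters,
$$
\J=-\dive(G\nabla).
$$
It is symmetric on smooth functions in $L^2(T,dy)$, because $G$ annihilates the normal vector on $\partial T$. If $P$ is a polynomial of degree $k$, then $\J P-k(k+r)P\in\Pi_{k-1}$. Hence $\J=k(k+r)$ on the orthogonal complement $V_k$ of $\Pi_{k-1}$ in $\Pi_k\subset L^2(T,dy)$. Let $\mathcal P_k$ be the orthogonal projection of $L^2(T,dy)$ onto $V_k$.

We also recall that
\begin{equation} \label{nik}
\sup_K|P|\lesssim (n+1)^{C}\Big(\int_K|P|^2w\,dx\Big)^{1/2}, \qquad P\in\Pi_n,
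\end{equation}
whenever $w$ is bounded below by a multiple of some power of $\operatorname{dist}(x,\partial K)$. Indeed, by Markov's inequality \cite{Wi}, $|P|$ is at least half its maximum on a ball in $K$ whose radius and distance from $\partial K$ are $\gtrsim (n+1)^{-2}$.

\begin{lem} \label{lem:packet}
Fix a compact set $T_0\subset\inte T$. Let $\lambda\ge1$ and $|\eta|\le C_0$, and let $\psi$ be smooth, supported in $T_0$ and such that $|\partial^\beta\psi|\le C_\beta\lambda^{|\beta|/2}$ for all $\beta$. If
\begin{equation} \label{gap}
\big|k-\lambda|\eta|_y\big|\ge(\lambda+k)^{9/10}, \qquad y\in\supp\psi,
\end{equation}
then for every $A>0$
$$
\sup_T|\mathcal P_k(\psi e_{\lambda\eta})|\lesssim(\lambda+k)^{-A}.
$$
The implicit constant depends only on $T_0$, $A$, $C_0$ and the $C_\beta$.
\end{lem}

\begin{proof}
We may assume that $M=\lambda+k$ is large. For a smooth function $a$,
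$$
\big(\J-k(k+r)\big)(a\,e_{\lambda\eta})=(pa+\mathcal Ea)\,e_{\lambda\eta},
$$
where
$$
p(y)=\lambda^2|\eta|_y^2-k(k+r), \qquad
\mathcal Ea=\J a-2i\lambda\langle G\eta,\nabla a\rangle-i\lambda\dive(G\eta)\,a.
$$
On $\supp\psi$ we have $|p|\gtrsim M^{9/5}$ by \eqref{gap}, and all derivatives of $p$ are $O(M^2)$. Thus $|\partial^\beta(1/p)|\lesssim M^{-9/5+|\beta|/5}$ there.

Say that $a$ has size $s$ if $\supp a\subset\supp\psi$ and $|\partial^\beta a|\lesssim sM^{|\beta|/2}$ for each $\beta$. Then $\mathcal E(a/p)$ has size $sM^{-9/5+3/2}=sM^{-3/10}$. Moreover, the symmetry of $\J$ gives
$$
\mathcal P_k(a\,e_{\lambda\eta})=-\mathcal P_k\big(\mathcal E(a/p)\,e_{\lambda\eta}\big).
$$
Iterating this from $a=\psi$, we obtain the asserted decay in $L^2(T,dy)$. It remains to apply \eqref{nik} with $w=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
(a) By density and a partition of unity, we may assume that $\chi$ is continuous and supported in as small a neighborhood as we like of a point $x_0$ with $N_{x_0}(\xi)<t$.

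A family $\ell_0,\ldots,\ell_r\in\A$ with sum $1$ defines an affine map $\Psi=(\ell_1,\ldots,\ell_r)$ of $K$ into the interior of the standard simplex. By \eqref{fisher}, the function $v\mapsto(\sum_i\ell_i'(v)^2/\ell_i(x_0))^{1/2}$ is the support function of the set $\{(\Psi')^t\eta : |\eta|_{\Psi(x_0)}\le1\}$. Lemma \ref{lem:dual} then shows that $\{N_{x_0}\le1\}$ is the closed convex hull of all these sets. Its interior points belong to the convex hull itself. So there are finitely many such maps $\Psi_j$, vectors $\eta_j$ and numbers $t_j$ with
$$
\xi=\sum_j(\Psi_j')^t\eta_j, \qquad |\eta_j|_{\Psi_j(x_0)}<t_j, \qquad \sum_jt_j<t.
$$

Choose smooth functions $\psi_j$, compactly supported in the open simplices and equal to $1$ near $\Psi_j(x_0)$, such that $|\eta_j|_y<t_j$ on $\supp\psi_j$. For large $\lambda$, condition \eqref{gap} holds for all $k>\lambda t_j$. By Lemma \ref{lem:packet}, there are $P_{j,\lambda}\in\Pi_{\lambda t_j}$ such that $P_{j,\lambda}-\psi_je_{\lambda\eta_j}\to0$ uniformly on the simplex. If the support of $\chi$ is small enough, then
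$$
\chi e_{\lambda\xi}=c_\lambda\,\chi\prod_j(\psi_je_{\lambda\eta_j})\circ\Psi_j, \qquad |c_\lambda|=1.
$$
Replace here $\psi_je_{\lambda\eta_j}$ by $P_{j,\lambda}$, and $\chi$ by a fixed polynomial close to it in $C(K)$. For large $\lambda$ the result belongs to $\Pi_{\lambda t}$, and it is uniformly as close to $\chi e_{\lambda\xi}$ as we wish.

(b) For a Borel set $F\subset K\setminus Z$ let
$$
I_\lambda^F(\xi)=\|S_{\lambda t}(\one_Fw^{-1/2}e_{\lambda\xi})\|^2, \qquad F_\xi=\{x\in F : N_x(\xi)<t\}.
$$
Pairing $S_{\lambda t}(\one_Fw^{-1/2}e_{\lambda\xi})$ with $\one_{F_\xi}w^{-1/2}e_{\lambda\xi}$ and using (a), we find that
\begin{equation} \label{linf}
\liminf_{\lambda\to\infty}I_\lambda^F(\xi)\ge|F_\xi|, \qquad \xi\in\R^d.
\end{equation}
On the other hand, if $\{P_j\}$ is an orthonormal basis of $\Pi_{\lambda t}\subset L^2(\mu)$, Plancherel's theorem gives
$$
\int_{\R^d}I_\lambda^F(\xi)\,d\xi=\sum_j\int_{\R^d}\Big|\int_F\overline{P_j}\,w^{1/2}e_{\lambda\xi}\,dx\Big|^2d\xi
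=\Big(\frac{2\pi}\lambda\Big)^d\sum_j\int_F|P_j|^2\,d\mu.
$$
Therefore, with $F'=K\setminus(Z\cup F)$,
$$
\int_{\R^d}\big(I_\lambda^F+I_\lambda^{F'}\big)\,d\xi\le\Big(\frac{2\pi}\lambda\Big)^d\dim\Pi_{\lambda t}
\longrightarrow\frac{(2\pi t)^d}{d!}=\int_{\R^d}\big(|F_\xi|+|F'_\xi|\big)\,d\xi,
$$
the last equality being \eqref{vol}. We apply Fatou's lemma and \eqref{linf} to the integral of $I_\lambda^{F'}$ over $\R^d$ and to that of $I_\lambda^F$ over $\R^d\setminus\Xi$. What is left is
$$
\limsup_{\lambda\to\infty}\int_\Xi I_\lambda^F\,d\xi\le\int_\Xi|F_\xi|\,d\xi.
$$
The right-hand side vanishes when $F\subset E$. This proves (b) for the functions $\chi=\one_Fw^{-1/2}$, $F\subset E$, and their linear span is dense in $L^2(E,\mu)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower maximal estimates} \label{sec:max}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

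Let $L$ be a positive integer, and let $\T$ be the set of words of length less than $L$ in the letters $-$ and $+$, the empty word included. We write $\kappa\prec\nu$ if $\kappa$ is a proper initial segment of $\nu$. Order the words by requiring that those beginning with $\nu-$ come before $\nu$ and those beginning with $\nu+$ come after $\nu$. Let $\rho(\nu)\in\{1,\ldots,2^L-1\}$ be the position of $\nu$ in $\T$. The letter $R$ will always run over the $2^L$ numbers $\frac12,\frac32,\ldots,2^L-\frac12$. Further, set $D=2^{8L}$ and
$$
\M_\nu=\big\{m\in\mathbb Z^\T : m_\nu=1,\ |m_\kappa|\le D\text{ for }\kappa\prec\nu,\ m_\kappa=0\text{ for all other }\kappa\big\}.
$$

We start with a model on the torus $(\R/2\pi\mathbb Z)^\T$, equipped with its Haar probability measure $\mathbb P$. It is a bounded variant of the tree systems in \cite{K1}.

\begin{lem} \label{lem:tree}
Let $0<\delta<1$. There are Borel functions $F_\nu$ and trigonometric polynomials $\widetilde F_\nu$, $\nu\in\T$, on this torus, with the following properties.
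\begin{itemize}
\item[(a)] $\big|\sum_\nu F_\nu\big|\le1$.
\item[(b)] $\mathbb P\big(\max_R\big|\sum_{\rho(\nu)<R}F_\nu\big|<\delta\sqrt L/8\big)\le4\delta^2+54/L$.
\item[(c)] The spectrum of $\widetilde F_\nu$ lies in $\M_\nu$, its coefficients have modulus at most $1$, and $\sum_\nu\|F_\nu-\widetilde F_\nu\|_{L^2(\mathbb P)}\lesssim\sqrt L\,4^{-L}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varepsilon=\delta/\sqrt L$. Given $\theta=(\theta_\nu)$, define numbers $Y_\nu$ by
$$
Y_\emptyset=0, \qquad Y_{\nu\pm}=Y_\nu+\varepsilon(1-|Y_\nu|)e^{i\theta_\nu}.
$$
By induction, $|Y_\nu|\le1$. Define also a path $\nu_0=\emptyset,\nu_1,\ldots,\nu_L$, by letting $\nu_{j+1}=\nu_j+$ if $\cos\theta_{\nu_j}\ge0$ and $\nu_{j+1}=\nu_j-$ otherwise. We set
$$
F_\nu=c_\nu e^{i\theta_\nu}, \qquad c_\nu=\varepsilon(1-|Y_\nu|)\,\one_{\{\nu\text{ lies on the path}\}}.
$$
Then $\sum_\nu F_\nu=Y_{\nu_L}$, and (a) follows.

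The word $\nu_j$ comes before $\nu_L$ exactly when $\cos\theta_{\nu_j}\ge0$. Hence there is an $R$, depending on $\theta$, for which
\begin{equation} \label{gain}
\Re\sum_{\rho(\nu)<R}F_\nu=\varepsilon\sum_{j<L}(1-|Y_{\nu_j}|)\max(\cos\theta_{\nu_j},0).
\end{equation}
The variables $\theta_{\nu_0},\ldots,\theta_{\nu_{L-1}}$ are independent and uniformly distributed. So $(Y_{\nu_j})$ is a martingale with increments bounded by $\varepsilon$, and Doob's inequality gives $\mathbb P(\max_j|Y_{\nu_j}|>1/2)\le4\delta^2$. The variables $\max(\cos\theta_{\nu_j},0)$ have mean $1/\pi$ and variance at most $1/4$. By Chebyshev's inequality, their sum is less than $L/4$ with probability at most $54/L$. Now (b) follows from \eqref{gain}.

The function $c_\nu$ depends only on the $\theta_\kappa$ with $\kappa\prec\nu$. It is the indicator of a product of half-circles, multiplied by a function which is bounded by $1$ and $2^L$-Lipschitz in each variable. A translation by $h$, $|h|\le1$, in one variable thus changes $c_\nu$ by $O(2^L|h|^{1/2})$ in $L^2(\mathbb P)$. Averaging the square of this bound over $|h|\le2/D$, we get
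$$
\sum_{m:\,|m_\kappa|>D}|\widehat{c_\nu}(m)|^2\lesssim4^L/D=2^{-6L}, \qquad \kappa\prec\nu.
$$
So (c) holds if $\widetilde F_\nu$ is the part of the Fourier series of $F_\nu$ indexed by $\M_\nu$.
\end{proof}

The next lemma carries the model over to $K$.

\begin{lem} \label{lem:transfer}
Let $0<\delta<1$, and let $L$ be sufficiently large, depending only on $\delta$. Suppose that we are given numbers $n_R\ge0$ and, for $Q$ in a finite index set, vectors $\xi^Q,\xi^Q_\nu\in\R^d$ and Borel functions $0\le\chi_Q\le1$ on $K$, with $\chi_Q\chi_{Q'}=0$ for $Q\ne Q'$. Assume that the functions
$$
u_{Q,m}(x)=\chi_Q(x)\exp\Big(i\Big\langle\xi^Q+\sum_\kappa m_\kappa\xi^Q_\kappa,\,x\Big\rangle\Big)
$$
satisfy
\begin{equation} \label{sep}
\sum_R\sum_Q\sum_{\nu\in\T}\sum_{m\in\M_\nu}\big\|S_{n_R}u_{Q,m}-\one_{\{\rho(\nu)<R\}}\,u_{Q,m}\big\|\le4^{-L}.
\end{equation}
Then there exists $f\in C(K)$ such that $|f|\le1$ and, with $X=\{\sum_Q\chi_Q=1\}$,
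\begin{equation} \label{large}
\mu\big\{x\in X : \max_R|S_{n_R}f(x)|\le\delta\sqrt L/9\big\}<5\delta.
\end{equation}
\end{lem}

\begin{proof}
For $\tau$ in the torus, let
$$
f_{\tau,R}(x)=\sum_Q\chi_Q(x)\,e_{\xi^Q}(x)\sum_{\rho(\nu)<R}F_\nu\Big(\big(\langle\xi^Q_\kappa,x\rangle+\tau_\kappa\big)_{\kappa\in\T}\Big),
$$
and let $f_\tau$ be this function for the largest $R$. Then $|f_\tau|\le1$. Define $\tilde f_{\tau,R}$ and $\tilde f_\tau$ in the same way, with $\widetilde F_\nu$ in place of $F_\nu$. These are combinations of the $u_{Q,m}$ with coefficients of modulus at most $1$, and \eqref{sep} implies $\|S_{n_R}\tilde f_\tau-\tilde f_{\tau,R}\|\le4^{-L}$.

Choose $\tau$ at random according to $\mathbb P$. For each fixed $x$ the argument of $F_\nu$ above has distribution $\mathbb P$. So Lemma \ref{lem:tree} (c) gives $\mathbb E\|f_{\tau,R}-\tilde f_{\tau,R}\|^2\lesssim L\,16^{-L}$ for every $R$. Since the $S_n$ are contractions,
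$$
\mathbb E\sum_R\|S_{n_R}f_\tau-f_{\tau,R}\|^2\lesssim L\,8^{-L}.
$$
Combining this with Lemma \ref{lem:tree} (b) and Fubini's theorem, we arrive at
$$
\mathbb E\,\mu\big\{x\in X : \max_R|S_{n_R}f_\tau(x)|<\delta\sqrt L/8-1\big\}\le4\delta^2+54/L+CL\,8^{-L}.
$$
For large $L$, some $f_\tau$ therefore satisfies \eqref{large}.

Finally, approximate this $f_\tau$ in $L^2(\mu)$ by continuous functions bounded by $1$. Their partial sums of order $n_R$ converge pointwise to those of $f_\tau$. By Fatou's lemma, \eqref{large} holds for all sufficiently good approximants.
\end{proof}

It remains to find suitable frequencies. Given $H>0$, we say that vectors $\zeta$ and $\zeta_\nu$, $\nu\in\T$, form an \emph{$(L,H)$-configuration} at $x\in\inte K$ if
\begin{equation} \label{conf}
\Big|N_x\Big(\zeta+\sum_\kappa m_\kappa\zeta_\kappa\Big)-H-\rho(\nu)\Big|<\frac14, \qquad \nu\in\T,\quad m\in\M_\nu.
\end{equation}
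By Lemma \ref{lem:dual}, the same vectors then form a configuration at all points near $x$. By a \emph{face} of $U_x$ we mean the set where a nonzero linear functional attains its maximum over $U_x$.

\begin{lem} \label{lem:conf}
Assume that $U_x$ has a face which is not a polytope. Then for every $L$ and all sufficiently large $H$ there is an $(L,H)$-configuration at $x$.
\end{lem}

\begin{proof}
Write the face as $\Phi=\{v\in U_x : \langle e,v\rangle=1\}$, where $N_x(e)=1$, and let $h$ be its support function. For $\xi\in\R^d$ and $s\in\R$,
\begin{equation} \label{tangent}
h(\xi+se)=h(\xi)+s, \qquad \lim_{H\to\infty}\big(N_x(He+\xi)-H\big)=h(\xi).
\end{equation}
The second relation follows by compactness, since $N_x(He+\xi)-H$ is the maximum over $U_x$ of $\langle\xi,v\rangle-H(1-\langle e,v\rangle)$.

By a theorem of Klee \cite{Kl}, a compact convex set all of whose two-dimensional projections are polytopes is itself a polytope. So $h$ fails to be piecewise linear on some two-dimensional subspace. By compactness of the unit circle of that subspace, there are vectors $\omega,\omega'$ such that the convex function $s\mapsto h(\omega+s\omega')$ is not affine on any interval $[0,s_0]$. Let $c$ be its right derivative at $0$, and put
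$$
\phi(s)=h(\omega+s\omega')-h(\omega)-cs, \qquad \omega_1=\omega-h(\omega)e, \qquad \omega_2=\omega'-ce.
$$
Then $\phi$ is convex, $\phi(0)=0$, and $\phi(s)>0$ for $s>0$. Its right derivative $\phi'(s)$ tends to $0$ as $s\to0^+$. By \eqref{tangent},
$$
g(A,B):=h(A\omega_1+B\omega_2)=A\,\phi(B/A), \qquad A,B>0.
$$

We claim that for any $\rho>0$ and $\Delta\ge0$, the quadrant $A,B>0$ contains a closed disc of radius $\Delta$ on which $|g-\rho|<1/8$. Take as its center the point $(A,B)=(\rho/\phi(s),\,s\rho/\phi(s))$, at which $g=\rho$. Both coordinates tend to infinity as $s\to0^+$. For small $s$ the disc thus lies in the sector $0<B<2sA$. In this sector, with $\sigma=B/A$, we have almost everywhere
$$
|\partial_Bg|=\phi'(\sigma)\le\phi'(2s), \qquad |\partial_Ag|=\sigma\phi'(\sigma)-\phi(\sigma)\le2s\,\phi'(2s).
$$
So the Lipschitz constant of $g$ on the disc tends to $0$ with $s$, and the claim follows.

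We now choose points $(A_\nu,B_\nu)$ by induction on the length of $\nu$. The point $(A_\nu,B_\nu)$ is the center of a disc given by the claim, with $\rho=\rho(\nu)$ and $\Delta=D\sum_{\kappa\prec\nu}|(A_\kappa,B_\kappa)|$. Let $\zeta_\nu=A_\nu\omega_1+B_\nu\omega_2$. Then
$$
\Big|h\Big(\sum_\kappa m_\kappa\zeta_\kappa\Big)-\rho(\nu)\Big|<\frac18, \qquad \nu\in\T,\quad m\in\M_\nu.
$$
Only finitely many vectors occur here. Hence \eqref{tangent} gives \eqref{conf} with $\zeta=He$, for all large $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Almost everywhere divergence} \label{sec:div}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a convex body $K$, define
$$
\Omega(K)=\{x\in\inte K : U_x\text{ has a face which is not a polytope}\}.
$$
This set does not depend on any measure. Our main result reads as follows.

\begin{thm} \label{thm:main}
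Let $K\subset\R^d$ be a convex body, and let $\mu$ be an admissible measure on $K$. Then for every $f$ in a dense $G_\delta$ subset of $C(K)$,
$$
\limsup_{n\to\infty}|S_nf(x)|=\infty \qquad\text{for Lebesgue almost every }x\in\Omega(K).
$$
\end{thm}

\begin{proof}
For positive integers $L$ and $H$, let $E_{L,H}$ be the open set of points at which there is an $(L,H)$-configuration. By Lemma \ref{lem:conf}, the Borel set
$$
\Omega'=\Big(\bigcap_L\bigcup_{H_0}\bigcap_{H\ge H_0}E_{L,H}\Big)\setminus Z
$$
contains $\Omega(K)\setminus Z$.

Fix $0<\delta<1$ and a large $L$, and choose $H$ with $\mu(\Omega'\setminus E_{L,H})<\delta$. There are finitely many disjoint Borel sets $Q\subset E_{L,H}\setminus Z$, covering $\Omega'$ except for a set of measure less than $2\delta$, such that one configuration $(\zeta^Q,\zeta^Q_\nu)$ serves at all points of $Q$. Let $\Sigma$ be a ball about $0$ so small that $N_x(\sigma)\le1/4$ for all $x \in \inte K$ and $\sigma\in\Sigma$. We apply Lemma \ref{lem:transfer} with
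$$
\chi_Q=\one_Q, \qquad \xi^Q=\lambda(\zeta^Q+\sigma), \qquad \xi^Q_\nu=\lambda\zeta^Q_\nu, \qquad n_R=\lambda(H+R).
$$
Let $x\in Q$, $\sigma\in\Sigma$ and $m\in\M_\nu$. By \eqref{conf}, the number $N_x(\sigma+\zeta^Q+\sum_\kappa m_\kappa\zeta^Q_\kappa)$ is less than $H+R$ if $\rho(\nu)<R$, and greater than $H+R$ otherwise. In the first case we use Proposition \ref{prop:loc} (a) and bounded convergence, and in the second case Proposition \ref{prop:loc} (b). It follows that the integral over $\sigma\in\Sigma$ of the left-hand side of \eqref{sep} tends to $0$ as $\lambda\to\infty$. So \eqref{sep} holds for some $\lambda$ and $\sigma$, and we obtain $f\in C(K)$ with $|f|\le1$ and
\begin{equation} \label{hump}
\mu\big\{x\in\Omega' : \sup_n|S_nf(x)|\le\delta\sqrt L/9\big\}<7\delta.
\end{equation}

For $j=1,2,\ldots$, consider
$$
\mathcal O_j=\Big\{g\in C(K) : \mu\big\{x\in\Omega' : \sup_n|S_ng(x)|\le j\big\}<1/j\Big\}.
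$$
Each functional $g\mapsto S_ng(x)$ is continuous, so Fatou's lemma shows that $\mathcal O_j$ is open. Let $P$ be a polynomial and $\varepsilon>0$. The partial sums of $P$ are uniformly bounded. Hence $P+\varepsilon f\in\mathcal O_j$, if $f$ satisfies \eqref{hump} with $7\delta<1/j$ and $L$ large enough. Thus $\mathcal O_j$ is dense.

By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set. Its elements have unbounded partial sums $\mu$-a.e.\ in $\Omega'$. Since $\mu$ is equivalent to Lebesgue measure on $K\setminus Z$, the theorem is proved.
\end{proof}

\begin{rem}
There are also real-valued examples. If $f=f_1+if_2$ is as in Theorem \ref{thm:main}, then at a point of divergence the partial sums of $f_1+sf_2$ are bounded for at most one real $s$. By Fubini's theorem, almost every $s$ will do.
\end{rem}

\begin{cor} \label{cor:ex}
Let $K$ be one of the following convex bodies.
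\begin{itemize}
\item[(i)] A product $K_1\times K_2$ of convex bodies of dimensions $d_1\ge2$ and $d_2\ge1$, where $K_1$ is either strictly convex or a polytope with no two facets parallel.
\item[(ii)] A truncated ball $\{x\in\R^d : |x|\le1,\ |x_d|\le h\}$, where $d\ge3$ and $0<h<1$.
\end{itemize}
Then for every admissible measure on $K$ there is a continuous function $f$ such that $\limsup_n|S_nf|=\infty$ almost everywhere in $K$.
\end{cor}

\begin{proof}
We verify that $\Omega(K)=\inte K$, by means of Proposition \ref{prop:U}. In case (i), $U_{x_1}$ is not a polytope. If $\Phi$ is any face of $U_{x_2}$, then $U_{x_1}\times\Phi$ is a face of $U_x$, and it is not a polytope either.

In case (ii), $U_x$ is the intersection of the slab $|v_d|\le(h^2-x_d^2)^{1/2}$ with the ellipsoid which corresponds to the whole ball. The maximum of $v_d$ on this ellipsoid is $(1-x_d^2)^{1/2}>(h^2-x_d^2)^{1/2}$. So $U_x$ has a face which is an ellipsoid of dimension $d-1\ge2$.
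\end{proof}

\begin{cor} \label{cor:dich}
Let $K$ be a product of two or more balls and simplices, equipped with a Jacobi weight. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $S_nf\to f$ a.e.\ for every $f\in L^2(\mu)$.
\item[(b)] $S_nf\to f$ a.e.\ for every $f\in C(K)$.
\item[(c)] All the factors are intervals.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Corollary \ref{cor:ex} (i). The remaining implication is a routine consequence of the Carleson-Hunt theorem, and we give the argument for completeness.

Let $K=[-1,1]^d$ and $x_i=\cos\theta_i$. By Darboux's formula \cite[Theorem 8.21.8]{Sz}, orthonormal Jacobi polynomials satisfy
$$
p_k(\cos\theta)=a_+(\theta)e^{ik\theta}+a_-(\theta)e^{-ik\theta}+r_k(\theta),
$$
where $|a_\pm|\lesssim1$ and $|r_k|\lesssim1/(k+1)$ on compact subsets of $(0,\pi)$. Insert this, in each variable, into
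$$
S_nf=\sum_{k_1+\ldots+k_d\le n}c_k\prod_ip^{(i)}_{k_i}(\cos\theta_i),
$$
and multiply out. Consider one of the $3^d$ resulting terms, and let $I$ be the set of variables in which the remainder was taken. On a compact subset of $(0,\pi)^d$, the supremum in $n$ of this term is at most a constant times
\begin{equation} \label{darb}
\sum_{k_I}\prod_{i\in I}\frac1{k_i+1}\;\sup_n\bigg|\sum_{\sum_{i\notin I}k_i\le n}c_k\prod_{i\notin I}e^{\pm ik_i\theta_i}\bigg|,
\end{equation}
where $k_I=(k_i)_{i\in I}$ is fixed in the inner sum. As in \cite{F1}, we translate the variables $\pm\theta_i$, $i\notin I$, by a common amount $s$, and apply the Carleson-Hunt inequality in $s$. This shows that the supremum in \eqref{darb} has $L^2$ norm $\lesssim(\sum|c_k|^2)^{1/2}$, the sum being taken with $k_I$ fixed. By the Cauchy-Schwarz inequality in $k_I$, the $L^2$ norm of \eqref{darb} is $\lesssim\|f\|$. Thus $\sup_n|S_nf|$ satisfies an $L^2$ estimate on each compact subset of $\inte K$, and (a) follows from the density of polynomials.
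\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rate of divergence in the Jacobi setting} \label{sec:rate}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A nondecreasing sequence $W(n)\ge1$ is called a \emph{Weyl multiplier} if $S_nf$ converges a.e.\ whenever
\begin{equation} \label{weyl}
\|f\|_W^2:=\sum_{n=0}^\infty W(n)\,\|S_nf-S_{n-1}f\|^2<\infty;
\end{equation}
here $S_{-1}=0$. By the Rademacher-Menshov theorem, see \cite{KS}, $\log^2(n+3)$ is always a Weyl multiplier, and $S_nf=o(\log n)$ a.e.\ for each $f\in L^2(\mu)$. We now show that in both statements a power of the logarithm is necessary.

\begin{thm} \label{thm:rate}
Let $K$ be a product of two or more balls and simplices, not all of them intervals, equipped with a Jacobi weight.
\begin{itemize}
\item[(i)] If $1\le\omega(n)=o\big((\log n)^{1/4}\big)$, then there is $f\in C(K)$ such that
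$$
\limsup_{n\to\infty}\frac{|S_nf|}{\omega(n)}=\infty \qquad\text{a.e.\ in }K.
$$
\item[(ii)] If $W$ is nondecreasing and $1\le W(n)=o\big((\log n)^{1/2}\big)$, then there is $f$ satisfying \eqref{weyl} whose partial sums are unbounded a.e.\ in $K$.
\end{itemize}
\end{thm}

For the proof we need quantitative versions of Lemma \ref{lem:conf} and Proposition \ref{prop:loc}. In the rest of the section, $K=K_1\times\ldots\times K_J$ and $w$ are as in the theorem, and $\dim K_1\ge2$.

\begin{lem} \label{lem:confq}
Let $L$ be sufficiently large and $H=2^{20L^2+1}$. Then there is an $(L,H)$-configuration at every $x\in\inte K$.
\end{lem}

\begin{proof}
Choose $\eta_1,\eta_2$ in the first factor, orthonormal for $|\cdot|_{x_1}$, and $\eta$ in the second factor with $|\eta|_{x_2}=1$. By \eqref{Nclass}, for $0<A\le H$,
\begin{equation} \label{par}
N_x\big(H\eta+A(\eta_1-\eta)+B\eta_2\big)-H=\sqrt{A^2+B^2}-A=\frac{B^2}{\sqrt{A^2+B^2}+A}.
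\end{equation}
Let $\Gamma=2^{10L}$, so that $H=2\Gamma^{2L}$. We take $\zeta=H\eta$ and, for a word $\nu$ of length $j$,
$$
\zeta_\nu=A_\nu(\eta_1-\eta)+B_\nu\eta_2, \qquad A_\nu=\Gamma^{2j+2}, \qquad B_\nu=\Gamma^{j+1}\sqrt{2\rho(\nu)}.
$$
If $\kappa\prec\nu$, both $A_\kappa/A_\nu$ and $B_\kappa/B_\nu$ are at most $2^{L/2}/\Gamma$. Put $\epsilon=LD\,2^{L/2}/\Gamma=L\,2^{-3L/2}$. For $m\in\M_\nu$, the sums $A=\sum_\kappa m_\kappa A_\kappa$ and $B=\sum_\kappa m_\kappa B_\kappa$ then satisfy
$$
A=A_\nu\big(1+O(\epsilon)\big)\le H, \qquad B=B_\nu\big(1+O(\epsilon)\big), \qquad B^2/A^2=O(\epsilon).
$$
Hence the quantity in \eqref{par} equals $\rho(\nu)(1+O(\epsilon))=\rho(\nu)+O(L\,2^{-L/2})$.
\end{proof}

\begin{lem} \label{lem:locq}
Fix a compact set $K'\subset\inte K$. Let $Q\subset K'$ be a cube with center $z$ and side $\lambda^{-1/2}$, and let $\chi$ be smooth, supported in $Q$ and such that $|\partial^\beta\chi|\le C_\beta\lambda^{|\beta|/2}$ for all $\beta$. Assume that
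$$
N_z(\xi)\le2, \qquad 0\le n\le2\lambda, \qquad |n-\lambda N_z(\xi)|\ge\lambda^{19/20}/4.
$$
Then for every $A>0$ and large $\lambda$,
$$
\big\|S_n(\chi e_{\lambda\xi})-\one_{\{\lambda N_z(\xi)<n\}}\,\chi e_{\lambda\xi}\big\|\lesssim\lambda^{-A},
$$
with a constant depending only on $K'$, $w$, $A$ and the $C_\beta$.
\end{lem}

\begin{proof}
Let $\psi$ stand for $\chi$ or $w\chi$. Since $w$ is smooth in $\inte K$, both functions obey derivative bounds of the stated type. Expand $\psi e_{\lambda\xi}$ in $L^2(K,dx)$ with respect to the spaces $V_{k_1}\otimes\ldots\otimes V_{k_J}$, and write $|k|=k_1+\ldots+k_J$. Call an index $i$ \emph{remote} for $k$ if
$$
\big|k_i-\lambda|\xi_i|_{z_i}\big|\ge\lambda^{23/25}.
$$
On $Q$, the function $\lambda|\xi_i|_{x_i}$ varies by $O(\lambda^{1/2})$. So for large $\lambda$, condition \eqref{gap} holds in the variable $x_i$ whenever $i$ is remote.

Suppose that $k$ has a remote index. Take the one with the largest $k_i$; then $\lambda+k_i\gtrsim\lambda+|k|$. We apply Lemma \ref{lem:packet} in $x_i$, with the other variables fixed, and then \eqref{nik} with $w=1$. It follows that the $k$th component of $\psi e_{\lambda\xi}$ is $O((\lambda+|k|)^{-A})$ uniformly on $K$, for every $A$. Summing over these $k$, we obtain
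$$
\sup_K|\psi e_{\lambda\xi}-P_\psi|\lesssim\lambda^{-A},
$$
where the polynomial $P_\psi$ has only components with $\big||k|-\lambda N_z(\xi)\big|\le J\lambda^{23/25}$.

If $\lambda N_z(\xi)<n$, then $P_\chi\in\Pi_n$, and we are done. Otherwise $P_{w\chi}$ is orthogonal to $\Pi_n$ in $L^2(K,dx)$. For $P\in\Pi_n$ we then get, by \eqref{nik},
$$
\Big|\int_K\chi e_{\lambda\xi}\,\overline P\,d\mu\Big|=\Big|\int_K(w\chi e_{\lambda\xi}-P_{w\chi})\,\overline P\,dx\Big|\lesssim\lambda^{C-A}\|P\|.
$$
As $A$ is arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix $0<\delta<1$ and a compact set $K_0\subset\inte K$ with $\mu(K\setminus K_0)<\delta$. Let $L$ be large, and set
$$
H=2^{20L^2+1}, \qquad \lambda=H^{20}.
$$
Consider those cubes $Q$ of a grid of side $\lambda^{-1/2}$ which meet $K_0$. For large $L$ they lie in a fixed compact subset of $\inte K$, and $w$ varies on each of them at most by a factor $2$. Let $0\le\chi_Q\le1$ be smooth, supported in the interior of $Q$, and equal to $1$ on the concentric cube of side $(1-\delta)\lambda^{-1/2}$. We obtain all the $\chi_Q$ by translating and scaling one function, so they satisfy the derivative bounds of Lemma \ref{lem:locq}, with constants depending only on $\delta$. The set $X=\{\sum_Q\chi_Q=1\}$ has $\mu(K\setminus X)\le(2d+1)\delta$.

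Let $(\zeta^Q,\zeta^Q_\nu)$ be an $(L,H)$-configuration at the center of $Q$, provided by Lemma \ref{lem:confq}. Put
$$
\xi^Q=\frac\lambda H\,\zeta^Q, \qquad \xi^Q_\nu=\frac\lambda H\,\zeta^Q_\nu, \qquad n_R=\frac\lambda H\,(H+R)\in[\lambda,2\lambda].
$$
Since $\lambda/H=\lambda^{19/20}$, condition \eqref{conf} shows that Lemma \ref{lem:locq} applies to each term of \eqref{sep}. The number of terms is $\lesssim\lambda^{d/2}\,4^L(2D+1)^L\le\lambda^{d/2+1}$. So \eqref{sep} holds for all large $L$. By Lemma \ref{lem:transfer}, there are functions $f_L\in C(K)$ with $|f_L|\le1$ and
\begin{equation} \label{humpq}
\mu\Big\{\max_{\lambda\le n\le2\lambda}|S_nf_L|\le\delta\sqrt L/9\Big\}\le(2d+6)\delta.
\end{equation}
Observe that $\log\lambda$ is comparable with $L^2$.

In case (i) we thus have $\max_{\lambda\le n\le2\lambda}\omega(n)=o(\sqrt L)$ as $L\to\infty$. The category argument in the proof of Theorem \ref{thm:main} can then be repeated, with $\sup_n|S_ng|/\omega(n)$ instead of $\sup_n|S_ng|$ and with \eqref{humpq} instead of \eqref{hump}.

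In case (ii) we run the same argument in the Hilbert space defined by \eqref{weyl}. Polynomials are dense in this space, and the functionals $g\mapsto S_ng(x)$ are continuous on it. The polynomials $g_L=S_{2\lambda}f_L$ also satisfy \eqref{humpq}, and $\|g_L\|_W\le W(2\lambda)^{1/2}=o(\sqrt L)$. Hence the sets $\mathcal O_j$ are again open and dense, and any $f$ in their intersection has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V.M. Badkov, \emph{Convergence in the mean and almost everywhere of Fourier series in polynomials orthogonal on an interval}, Math. USSR-Sb. 24 (1974), 223--256.

\bibitem{BT} E. Bedford, B.A. Taylor, \emph{The complex equilibrium measure of a symmetric convex set in $\R^n$}, Trans. Amer. Math. Soc. 294 (1986), 705--717.

\bibitem{BLMR} D. Burns, N. Levenberg, S. Ma`u, Sz. R\'ev\'esz, \emph{Monge-Amp\`ere measures for convex bodies and Bernstein-Markov type inequalities}, Trans. Amer. Math. Soc. 362 (2010), 6325--6340.

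\bibitem{Ca} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.

\bibitem{CFLL} J. Chen, D. Fan, S. Lin, Z. Liu, \emph{Sharp bounds and almost everywhere convergence of Bochner-Riesz means on closed manifolds}, arXiv:2612.43414.

\bibitem{DaX} F. Dai, Y. Xu, \emph{Ces\`aro means of orthogonal expansions in several variables}, Constr. Approx. 29 (2009), 129--155.

\bibitem{DuX} C.F. Dunkl, Y. Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{F1} C. Fefferman, \emph{On the convergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 744--745.

\bibitem{F2} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. 77 (1971), 191--195.

\bibitem{Gi} J.E. Gilbert, \emph{Maximal theorems for some orthogonal series. I}, Trans. Amer. Math. Soc. 145 (1969), 495--515.

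\bibitem{Hua} X. Huang, \emph{Polynomial spaces are locally Paley-Wiener: spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem{Hu} R.A. Hunt, \emph{On the convergence of Fourier series}, in: Orthogonal expansions and their continuous analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem{K1} G.A. Karagulyan, \emph{On unboundedness of maximal operators for directional Hilbert transforms}, Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{K2} G.A. Karagulyan, \emph{On the divergence of triangular and eccentrical spherical sums of double Fourier series}, arXiv:1502.05984.

\bibitem{KS} B.S. Kashin, A.A. Saakyan, \emph{Orthogonal series}, Transl. Math. Monogr. 75, Amer. Math. Soc., 1989.

\bibitem{KST} C.E. Kenig, R.J. Stanton, P.A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. 46 (1982), 28--44.

\bibitem{Kl} V. Klee, \emph{Some characterizations of convex polyhedra}, Acta Math. 102 (1959), 79--107.

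\bibitem{La} H.J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{Ma} S. Ma`u, \emph{Extremal functions for real convex bodies: simplices, strips, and ellipses}, arXiv:1908.07118.

\bibitem{NU} E.M. Nikishin, P.L. Ul'yanov, \emph{On absolute and unconditional convergence} (Russian), Uspekhi Mat. Nauk 22 (1967), no. 3, 240--242.

\bibitem{NSS} A. Nowak, P. Sj\"ogren, T.Z. Szarek, \emph{Analysis related to all admissible type parameters in the Jacobi setting}, Constr. Approx. 41 (2015), 185--218.

\bibitem{Sa} Y. Sarantopoulos, \emph{Bounds on the derivatives of polynomials on Banach spaces}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 307--312.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{Wa} J. Wade, \emph{Ces\`aro summability of Fourier orthogonal expansions on the cylinder}, arXiv:1111.0363.

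\bibitem{Wi} D.R. Wilhelmsen, \emph{A Markov inequality in several dimensions}, J. Approx. Theory 11 (1974), 216--220.

\bibitem{Xu} Y. Xu, \emph{Almost everywhere convergence of orthogonal expansions of several variables}, Constr. Approx. 22 (2005), 67--93.

\bibitem{Zh} C. Zhang, \emph{Bochner-Riesz means and the Lusin conjecture on closed manifolds}, arXiv:2612.26928.

\end{thebibliography}

\end{document}
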